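\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\kf}{{\mathfrak k}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Classification of Superpotentials for Arbitrary Isotropy Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the classification, due in large part to Dancer and Wang, of the multiplicity free principal orbits $G/K$ whose cohomogeneity one Ricci-flat equations have a superpotential of scalar curvature type. We do not assume that $G$ or $K$ is connected, that the isotropy algebra is non-maximal, or that the weight polytope has full dimension. In the absence of flat factors, a null vertex occurs only in the four known families. If there is no null vertex, then $G/K$ is isotropy irreducible, or is locally a Stiefel manifold of $2$-frames, or belongs to an explicit list in dimensions at most $8$.
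\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{\bf Introduction}

The Ricci-flat equations for a metric $dt^2+g_t$, where $g_t$ is an invariant metric on a compact homogeneous space $G/K$, describe the zero energy motions of a Hamiltonian $\sf H$. A global solution $u$ of ${\sf H}(q,du_q)=0$ is called a superpotential. It gives a first order subsystem of the equations, and several metrics of special holonomy have been obtained in this way \cite{BGGG}, \cite{CGLP1}, \cite{CGLP2}.

Dancer and Wang posed the problem of classifying the superpotentials of \emph{scalar curvature type}, that is, the finite sums of exponentials, when the isotropy representation is a sum of $r$ inequivalent irreducibles. They treated superpotentials with no null extremal exponent in \cite{DW1}. Those with a null extremal exponent were treated in \cite{DW2} for $r\geq4$ and in \cite{DW3} for $r\leq 3$. For the analogous problem for Ricci solitons see \cite{Wa}.

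Three restrictions remain in that work. First, the main theorems of \cite{DW1} and \cite{DW2} assume that $G$ and $K$ are connected. This excludes, for instance, the triaxial Bianchi IX system, the Stenzel metrics \cite{St} and the $G_2$ systems on $S^3\times S^3$. Its removal is proposed as a problem in \cite[\S1]{DW3}. Second, \cite{DW3} assumes that the isotropy algebra is not maximal. The maximal case was left open even for $r=2$, where it was suspected not to occur \cite[\S10]{DW2}. Third, the weights of the scalar curvature are always assumed to span $\R^r$.

In this paper we remove all three restrictions, in both the null and the non-null case.

The main difficulty caused by a disconnected $K$ is that bracketing with a one-dimensional summand can interchange two other summands. Rather than listing the additional faces of the weight polytope that this produces, we expand the superpotential in the metric coefficient of that summand. The first correction satisfies a linear equation which is solved by representations of $\su(2)$. The solvability condition for the second correction then forces all exponents to be integral.

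We recall the necessary background in \S1. The theorems are stated in \S2, where we also say which earlier results enter their proofs.

\section{\bf Review and notation}

Let $G$ be a compact Lie group and $K$ a closed subgroup, with $G/K$ connected, almost effective and of dimension $n\geq2$. Fix a bi-invariant metric and an orthogonal decomposition $\g=\kf\oplus\p$, $\p=\p_1\oplus\dots\oplus\p_r$. We always assume that the $\p_i$ are pairwise inequivalent irreducible real $K$-modules. Thus every $K$-invariant subspace of $\p$ is a sum of some of the $\p_i$. Put $d_i=\dim\p_i$, $\delta_i=1/d_i$ and $d=(d_1,\dots,d_r)$, and let $e_i$ be the standard basis of $\R^r$.

An invariant metric is obtained by multiplying the background metric on $\p_i$ by $x_i^2=e^{q_i}$. By \cite[\S1]{WZ} its scalar curvature is ${\sf S}=\sum A_wx^{2w}$ where, for distinct $i,j,k$,
\begin{equation}\label{coeff}
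\begin{gathered}
A_{-e_i}=\gamma_i+\tfrac14[iii]+\sum_{j\neq i}[iij]+\sum_{j<k;\ j,k\neq i}[ijk],\\
A_{e_k-e_i-e_j}=-\tfrac12[ijk],\qquad A_{e_k-2e_i}=-\tfrac14[iik].
\end{gathered}
\end{equation}
Here $[ijk]$ is the squared norm of the bracket $\p_i\otimes\p_j\to\p_k$, which is symmetric in its indices, and $\gamma_i$ is that of the bracket $\p_i\otimes\p_i\to\kf$. The three kinds of vector in (\ref{coeff}) are said to have types I, II and III. We set $A_w=0$ for all other $w$, and
\[
\W=\{w:A_w\neq0\},\qquad Q={\rm conv}(\W).
\]
We call $\{i,j,k\}$ a \emph{triple} if the indices are distinct and $[ijk]\neq0$. It is \emph{thin} if one of $d_i,d_j,d_k$ is $1$. We draw an \emph{arrow} $i\to k$ if $e_k-2e_i\in\W$.

\begin{rmk}\label{facts}
(a) If $w_i<0$ for some $w\in\W$, then $-e_i\in\W$. Hence $\W$ spans $\R^r$ unless some index occurs in no element of $\W$. This means that $\p_i$ is central in $\g$, and we then call $i$ \emph{flat}.

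(b) The vectors of types I--III are exactly the integer points with $\sum p_i=-1$ and $\sum|p_i|\leq3$. A type III point of $Q$ is a vertex of $Q$. A type II point of $\W$ is a vertex unless it is the midpoint of two type III points of $\W$. The maximal collinear sets of three or more such vectors are
\begin{gather*}
\{e_j-2e_i,\,-e_i,\,-e_j,\,e_i-2e_j\},\qquad\{-e_i,\,-e_i\pm(e_j-e_k)\},\\
\{e_k-2e_i,\,e_k-e_i-e_j,\,e_k-2e_j\}.
\end{gather*}
Two arrows with a common source or a common target give an edge of $Q$.

(c) The sum of the $\p_k$ with $i\to k$ embeds in $\Lambda^2\p_i$. So there is no arrow from $i$ if $d_i=1$. If $d_i=2$ there is at most one, and then $d_k=1$. If $d_i=3$ then $d_k=3$. If $d_i=4$ then $d_k\leq6$ and $d_k\neq5$. For the last assertion, the line complementary to an irreducible $5$-dimensional submodule would be preserved by the Hodge star, so $K$ would preserve $\Lambda^\pm$, which is absurd. Similarly, the sum of the $\p_k$ with $[ijk]\neq0$ embeds in $\p_i\otimes\p_j$.

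(d) If $d_i=1$ then $[\kf,\p_i]=0$, and by Schur's lemma $[\p_i,\p_j]$ is zero or a single summand of dimension $d_j$.

(e) Suppose there is no thin triple, and let $X,Y$ be an orthonormal basis of a $2$-dimensional $\p_i$. If $Z=[X,Y]\neq0$, then $X,Y,Z$ span a copy of $\su(2)$. By (c) and (d), $\ad Z$ preserves every summand. Its square is a scalar on each, because $K$ preserves $\pm Z$.
\end{rmk}

The superpotential equation is
\begin{equation}\label{HJ}
{\sf J}(\nabla u,\nabla u)=e^{d\cdot q}\,{\sf S},\qquad
{\sf J}(p,p)=\frac1{n-1}\Big(\sum p_i\Big)^2-\sum\delta_ip_i^2 .
\end{equation}
The form $\sf J$ has signature $(1,r-1)$. From now on a \emph{superpotential} is a solution which is a finite real linear combination of functions $e^{\bar c\cdot q}$ with $\bar c\in\R^r$. We discard its constant term.

If there is no flat index, then \cite[Theorem 1.5]{DW2}, or Theorem \ref{flat} below, allows us to write
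\[
u=2e^{d\cdot q/2}f,\qquad f=\sum_{p\in\C}F_px^p,\qquad F_p\neq0,
\]
where $\C$ lies in the hyperplane $\sum p_i=-1$. We put $F_p=0$ for $p\notin\C$, and $P={\rm conv}(\C)$. On this hyperplane let
\[
\la p,p'\ra=\sum\delta_ip_ip_i',\qquad J(p,p')={\sf J}(d+p,d+p')=1-\la p,p'\ra .
\]
The same formula defines $\la\,,\ra$ and its norm on all of $\R^r$. A point is \emph{timelike}, \emph{null} or \emph{spacelike} according as $|p|<1$, $|p|=1$ or $|p|>1$. The word \emph{orthogonal} refers to $J$, and \emph{perpendicular} to $\la\,,\ra$. Define a bilinear product by $B(x^p,x^{p'})=J(p,p')x^{p+p'}$. Then (\ref{HJ}) becomes $B(f,f)={\sf S}$, that is,
\begin{equation}\label{eqn}
\sum_{p+p'=\zeta}J(p,p')F_pF_{p'}=A_{\zeta/2}\quad\text{for all }\zeta .
\end{equation}
We call (\ref{eqn}) \emph{the equation at $\zeta$}. If $\zeta/2$ lies in a face of $P$, it involves only points of that face.

\begin{prop}[{\cite[\S1, 3.3, 3.4, 3.7, 4.1]{DW2}}]\label{known}
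Let $r\geq2$, with no flat index.
\begin{enumerate}
\item[(a)] $Q\subset P$. A null vertex of $P$ lies outside $Q$. Any other vertex $w$ lies in $\W$ and satisfies $J(w,w)F_w^2=A_w$.
\item[(b)] Each point of $\C\setminus Q$ is a null vertex, and the segment between two distinct points of $\C$ meets $Q$. Consequently a supporting hyperplane of $Q$ through a null vertex also supports $P$.
\item[(c)] If $c$ is a null vertex, then $J(c,\cdot)\geq0$ on $Q$, and hence on $P$.
\item[(d)] If $vw$ is an edge of $Q$ with $v,w\in\C$ and no interior point in $\W$, then $J(v,w)=0$.
\end{enumerate}
\end{prop}

\section{\bf The classification theorems and the strategy of their proofs}

In the following theorems $G/K$ is any space as in \S1. All lists are up to permutation of the summands.

\begin{theorem}\label{null}
Suppose there is no flat index and there is a superpotential with a null vertex. Then one of the following holds:
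\begin{enumerate}
\item[(i)] $\W=\{-e_i,\ e_1-2e_i:2\leq i\leq r\}$, with $d_1=1$ and $r\geq2$;
\item[(ii)] $r=2$, $\W=\{-e_1,-e_2\}$ and $d=(8,2)$, $(6,3)$ or $(5,5)$;
\item[(iii)] $r=3$, $\W=\{-e_1,-e_2,-e_3\}$ and $d=(3,3,3)$, $(2,4,4)$ or $(2,3,6)$;
\item[(iv)] $r=2$, $\W=\{-e_2,\ e_1-2e_2\}$ and $4/d_1+9/d_2=1$.
\end{enumerate}
\end{theorem}

The superpotentials in these four families are known, and are unique up to sign \cite[Theorems 1.12, 1.14]{DW3}.

\begin{theorem}\label{nonnull}
Suppose there is no flat index and there is a superpotential with no null vertex. Then $r=1$, or $d$ appears in the table below and $G/K$ has the same universal cover as a space in the same row. Every $d$ in the table occurs.
\[
\begin{array}{|c|l|l|}\hline
n&d&\text{space}\\ \hline
2m+1&(1,m,m),\ m\geq1&SO(m+2)/SO(m)\\ \hline
3&(1,2)&S^3\\ \hline
6&(2,4),\ (2,2,2)&\mathbb{CP}^3,\ SU(3)/T^2\\ \hline
6&(3,3),\ (1,1,2,2),\ (1,1,1,1,1,1)&S^3\times S^3\\ \hline
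7&(3,4),\ (1,2,4),\ (1,2,2,2),&S^7,\ SU(3)/U(1)_{kl}\\
 &(1,1,1,4),\ (1,1,1,2,2)&\\ \hline
8&(3,5)&SU(3)\\ \hline
\end{array}
\]
\end{theorem}

The third theorem deals with flat indices. If $\W$ is empty, then $G/K$ is a flat torus and $e^{\bar c\cdot q}$ solves (\ref{HJ}) for every null $\bar c$. Otherwise let $G'=K\cdot[G_0,G_0]$, where $G_0$ is the identity component. The summands of $G'/K$ are the non-flat $\p_i$, and its scalar curvature is again $\sf S$.

\begin{theorem}\label{flat}
Let $\W\neq\emptyset$ and let $u$ be a superpotential. Then one of the following holds.
\begin{enumerate}
\item[(i)] $u=2e^{d\cdot q/2}f$, where the exponents of $f$ lie in the affine hull of $\W$. Thus $f$ defines a superpotential for $G'/K$, to which the above theorems apply.
\item[(ii)] There is a flat index, and $\W=\{-e_i\}$, or $\W=\{-e_i,w\}$ with $w=e_k-2e_i$ and $(d_i,d_k)=(2,1)$. The exponents of $u$ are two null vectors with sum $d-e_i$ and, in the second case, the vector $\frac12(d+w)$, which is $\sf J$-orthogonal to both.
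\end{enumerate}
\end{theorem}

Dancer and Wang proved the conclusion of Theorem \ref{null} under each of the following additional hypotheses, and we use their results:
\begin{enumerate}
\item[(H1)] $r\geq4$ and there is no thin triple \cite[Theorem 2.1 and Remark 2.4]{DW2};
\item[(H2)] $r\leq3$ and $\kf$ is not a maximal ${\rm Ad}_K$-invariant subalgebra of $\g$ \cite[Theorem 1.14]{DW3}.
\end{enumerate}
For connected $G$ and $K$, Theorem \ref{nonnull} is contained in \cite[Theorem 6.1]{DW1}. Our derivation of the table does not depend on that theorem.

In \S3 we prove Theorem \ref{flat} and two general lemmas. In \S4 we determine what happens when there is a thin triple. In \S5 we exclude null vertices when $\kf$ is maximal and $r\leq3$. The non-null case without thin triples occupies \S6, and the results are assembled in \S7.

\section{\bf Flat factors and non-integral exponents}

\begin{proof}[Proof of Theorem \ref{flat}]
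We begin as in \cite[Theorem 1.5]{DW2}. Let $\mathcal E$ be the set of exponents of $u$, and $\mathcal A$ the affine hull of $\frac12(d+\W)$. The form $\sf J$ is negative definite on the direction space $\mathcal A_0$ of $\mathcal A$. Suppose $\mathcal E\not\subset\mathcal A$. Choose a generic affine function $h$ vanishing on $\mathcal A$, with $\alpha=\max_{\mathcal E}h>0$.

The vertices of the face $h=\alpha$ of ${\rm conv}(\mathcal E)$ are null. Each is orthogonal to the nearest exponent on any edge of this face through it, and so to the whole edge. The ends of such an edge would be proportional null vectors with difference in $\mathcal A_0$, which is impossible. So the face is a single null vector $\bar c$.

The set $d+\W$ is not contained in $\bar c^\perp$. Indeed $\W$ contains some $-e_i$. If $d_i\geq2$ then $d-e_i$ is timelike. If $d_i=1$ then $i$ lies in a triple, so $d+\W$ contains non-proportional vectors which are not spacelike.

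We may therefore choose $\bar b\in\mathcal E\setminus\bar c^\perp$ with $h(\bar b)$ maximal. In any other expression of $\bar c+\bar b$ as a sum of two exponents, both would be higher than $\bar b$. They would then lie in $\bar c^\perp$, and so would $\bar b$. Hence $\bar c+\bar b\in d+\W$ and $h(\bar b)=-\alpha$. Applying the same argument to $-h$, we find that $\bar b$ is the unique lowest exponent and is null, and that all other exponents lie in the negative definite space $\{\bar b,\bar c\}^\perp$.

Thus all elements of $d+\W$ except $\bar b+\bar c$ are spacelike and orthogonal to $\bar b+\bar c$. So $\bar b+\bar c=d-e_i$, where $-e_i$ is the only type I vector in $\W$. Any other element of $\W$ has the form $e_k-2e_i$, and orthogonality gives $d_i=2$. By Remark \ref{facts}(c) there is at most one such element, and $d_k=1$. Every vertex of ${\rm conv}(\mathcal E\setminus\{\bar b,\bar c\})$ is non-null, so twice it lies in $d+\W$. This gives the exponents in (ii). Finally $r>|\W|$, as these exponents are linearly independent, so there is a flat index.
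\end{proof}

\emph{For the rest of the paper $r\geq2$ and there is no flat index.} So $\dim Q=r-1$.

\begin{lemma}\label{ball}
Every spacelike point of $\C$ is a vector of type II or III.
\end{lemma}

\begin{proof}
Such a point lies in $Q$, so it suffices to show that it is integral. Let $b\in\C\setminus\Z^r$ have maximal norm, and suppose $|b|>1$. Take a generic linear function $h$ close to $\la b,\cdot\ra$. Then $b$ is the highest point of $\C\setminus\Z^r$, and the highest point $w$ of $\C$ satisfies $\la w,b\ra\geq|b|^2>1$. So $w$ is a spacelike vertex, and $w\in\W$.

Any expression of $w+b$ as a sum of two points of $\C$ involves a non-integral point, and comparing heights shows that it is the given one. The equation at $w+b$ yields $\la w,b\ra=1$, a contradiction.
\end{proof}

The next lemma is a form of the sign argument in \cite[\S3]{DW1}.

\begin{lemma}\label{run}
Let $p_0,p_1,\dots$ be the points of $\C$ on an edge of $P$, in order, and let $z$ be a point of the edge beyond $p_1$. Suppose that the points of $\C$ strictly between $p_0$ and $z$ are timelike, that $J(p_0,\cdot)>0$ beyond $p_1$, and that no point of $2\W$ lies strictly between $p_0+p_1$ and $p_0+z$. Then $\C\cap[p_0,z)$ consists of all the points $p_0+k(p_1-p_0)$, $k\in\Z$, in $[p_0,z)$. After replacing $F_{p_k}$ by $\alpha\beta^kF_{p_k}$ for suitable real $\alpha,\beta$, the first of their coefficients is $1$ and the others are negative.
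\end{lemma}

\begin{proof}
Normalise so that $F_{p_0}=1$ and $F_{p_1}<0$. For $p$ between $p_1$ and $z$, the equation at $p_0+p$ reads $2J(p_0,p)F_p=-\sum J(p',p'')F_{p'}F_{p''}$. The points $p',p''$ lie strictly between $p_0$ and $p$, so $J(p',p'')>0$. Both assertions follow by induction.
\end{proof}

\section{\bf Thin triples}

\begin{prop}\label{thin}
If there is a thin triple and a superpotential, then $P$ has no null vertex, and $d$ is one of
\[
(1,m,m),\quad(1,1,2,2),\quad(1,1,1,1,1,1),\quad(1,1,1,4),\quad(1,1,1,2,2).
\]
\end{prop}

Relabel a one-dimensional summand in a triple as $\p_0=\R X_0$. By Remark \ref{facts}(d), the indices $j$ with $[\p_0,\p_j]\neq0$ fall into disjoint \emph{blocks} of two kinds. There are \emph{pairs} $\{j,j'\}$, labelled by $a=1,\dots,s$ with $s\geq1$, for which $\{0,j,j'\}$ is a triple and $d_j=d_{j'}=:D_a$. There are also \emph{singletons} $\{i\}$ with $i\to0$, for which $d_i$ is even.

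We identify a block with the vector $\sigma=e_j+e_{j'}$ or $\sigma=2e_i$. Let $m_\sigma$ be half its total dimension, and $p(\sigma)$ the sum of the entries of $p$ in it. For the $a$-th pair put $\rho_a=e_j-e_{j'}$, $\kappa_a=|\rho_a|^2=2/D_a$ and $e^{\tau_a}=x^{\rho_a}$. The vectors $\rho_a$ and $\sigma$ are mutually perpendicular.

The \emph{level} of an exponent is its entry in place $0$. The points of $\W$ have levels $0,\pm1$. Those of level $-1$ are $-e_0$ and the $-e_0\pm\rho_a$, and those of level $1$ are the $e_0-\sigma$. A null vertex has level in $(-1,1)$, since it is not $-e_0$. So $f=\sum_{-1\leq t\leq1}f_t$, where $f_t$ is the part of level $t$.

\begin{lemma}\label{extreme}
We have $f_{-1}=x_0^{-1}\varphi$ and $f_1=x_0\psi$, where
\[
\varphi=\alpha_0+2\sum_a\alpha_a\cosh\tau_a,\qquad\psi=\sum_\sigma\beta_\sigma x^{-\sigma},\qquad\alpha_a,\beta_\sigma\neq0\quad(a\geq1).
\]
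\end{lemma}

\begin{proof}
On both levels $J(\pm e_0+b,\pm e_0+b')=-\la b,b'\ra$. The extremal exponents of $\varphi$ are the $\pm\rho_a$, and those of $\psi$ are the $-\sigma$. Suppose one of these functions has other nonzero exponents, and let $b$ be one of maximal norm. Let $b'$ be its highest exponent for a generic function close to $\la b,\cdot\ra$. Then $\la b,b'\ra>0$. The corresponding term of (\ref{eqn}) cannot cancel, because distinct extremal exponents are perpendicular or opposite. Also $b+b'$ is neither zero nor twice an extremal exponent. This is a contradiction.

Let $\alpha_a^\pm$ be the coefficient of $e^{\pm\tau_a}$ in $\varphi$. Then $2\kappa_a(\alpha_a^\pm)^2=[0jj']$. The equation at $-2e_0$, with (\ref{coeff}), gives $\sum2\kappa_a\alpha_a^+\alpha_a^-=\sum[0jj']$. Hence $\alpha^+_a=\alpha_a^-$ for each $a$.
\end{proof}

\begin{lemma}\label{levels}
$f=f_{-1}+f_0+f_1$.
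\end{lemma}

\begin{proof}
(A) Let $-1<t<1$ and suppose that $f_t\neq0$ and $B(f_{-1},f_t)=0$. Write $f_t=\sum x^z\Gamma_z(\tau)$, where the $z$ are perpendicular to all $\rho_a$ and each $\Gamma_z$ is a nonzero sum of exponentials $e^{\nu\cdot\tau}$. Put $\lambda=1+t$ and $L_a=\lambda D_a$. Then $B(f_{-1},x^z\Gamma)=x^{z-e_0}T_\lambda\Gamma$, where $\partial_a=\partial/\partial\tau_a$ and
\[
T_\lambda=\lambda\alpha_0+\sum_ak_a\big(\tfrac12L_a\cosh\tau_a-\sinh\tau_a\,\partial_a\big),\qquad k_a=2\alpha_a\kappa_a\neq0 .
\]
So $T_\lambda\Gamma_z=0$. In each class of exponents of $\Gamma_z$ modulo $\Z^s$, the largest value of $\nu_a$ must therefore be $L_a/2$ and the smallest $-L_a/2$. Hence the $L_a$ are positive integers, and $\Gamma_z$ lies in
\[
V_L={\rm span}\{e^{\nu\cdot\tau}:\ \nu_a=-\tfrac12L_a,\,-\tfrac12L_a+1,\dots,\tfrac12L_a\}.
\]

Put $S_a=\sinh(\tau_a/2)$ and $C_a=\cosh(\tau_a/2)$. The monomials $\prod S_a^{M_a}C_a^{N_a}$ with $M_a+N_a=L_a$ form a basis of $V_L$. They are eigenvectors of $T_\lambda$, with eigenvalues $\lambda\alpha_0+\frac12\sum k_a(N_a-M_a)$. Moreover
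\[
\partial_a=\tfrac12(R_a+R_a^*),\qquad R_a=C_a\,\partial/\partial S_a,\qquad R_a^*=S_a\,\partial/\partial C_a,
\]
and $R_a,R_a^*$ shift the eigenvalue by $k_a,-k_a$.

(B) Suppose there is a level in $(-1,0)$, and let $t$ be the least. The function $\sf S$ has only levels $0,\pm2$. So levels $t-1$ and $2t$ of $B(f,f)={\sf S}$ give
\[
B(f_{-1},f_t)=0,\qquad B(f_t,f_t)+2B(f_{-1},f_{2t+1})=0 .
\]
Choose an extremal $z$ in (A), and put $\Gamma=\Gamma_z$. The coefficient of $x^{2z}$ in the second equation gives
\begin{equation}\label{second}
J(z,z)\Gamma^2-\sum\kappa_a(\partial_a\Gamma)^2=T_{2\lambda}\Gamma'
\end{equation}
for some finite sum of exponentials $\Gamma'$. The left side lies in $V_{2L}$. After discarding the irrelevant classes of exponents, we see from the extreme exponents that $\Gamma'\in V_{2L}$.

As $T_{2\lambda}$ is diagonalisable on $V_{2L}$, the left side of (\ref{second}) has no component in its kernel. Eigenvalues add under multiplication, so this says
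\[
J(z,z)\Gamma^2=\tfrac12\sum\kappa_a(R_a\Gamma)(R_a^*\Gamma)
=\tfrac12\sum\kappa_a\Big(S_a\frac{\partial\Gamma}{\partial S_a}\Big)\Big(C_a\frac{\partial\Gamma}{\partial C_a}\Big).
\]
Therefore $\frac12\sum\kappa_aM_aN_a=J(z,z)$ for each extremal monomial of $\Gamma$. Since $M_a(L_a-M_a)$ is concave,
\begin{equation}\label{concave}
\tfrac12\sum\kappa_aM_aN_a\geq J(z,z)\quad\text{for every monomial of }\Gamma .
\end{equation}

Give $V_L$ the usual $SU(2)^s$-invariant inner product, in which the monomials are mutually perpendicular with squared norms $\prod M_a!N_a!$. Then $R_a^*$ is the adjoint of $R_a$. These operators multiply the squared norm of a monomial by $N_a(M_a+1)$ and $M_a(N_a+1)$ respectively. The vectors $R_a\Gamma$ and $R_a^*\Gamma$ lie in different eigenspaces of $T_\lambda$, so they are perpendicular. Now (\ref{concave}) gives
\[
\sum\kappa_a\|\partial_a\Gamma\|^2\geq\Big(J(z,z)+\tfrac14\sum\kappa_aL_a\Big)\|\Gamma\|^2>J(z,z)\|\Gamma\|^2 .
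\]
The $e^{\nu\cdot\tau}$ are the joint eigenvectors of the commuting symmetric operators $\partial_a$. So some $\nu$ occurring in $\Gamma$ has $\sum\kappa_a\nu_a^2>J(z,z)$. Then $z+\sum\nu_a\rho_a$ is a spacelike point of $\C$ of non-integral level. This contradicts Lemma \ref{ball}.

(C) Suppose there is a level in $(0,1)$, and let $t$ be the least. By (B), level $t-1$ of the equation again gives $B(f_{-1},f_t)=0$. Now $L_a$ is an integer greater than $1$. By (A) some exponent $p$ of $f_t$ has $\nu_a=L_a/2$, so $|p|^2\geq\kappa_aL_a^2/4=\lambda L_a/2>1$. This again contradicts Lemma \ref{ball}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thin}]
If $f_0=0$, then $4\varphi\psi$ is the level $0$ part of $\sf S$. So all the vectors $\rho_a-\sigma$ have even entries, and there is only one block. Then $r=3$, $d=(1,m,m)$ and there is no null vertex.

Assume $f_0\neq0$, and write $f_0=\sum g_\omega$, where $g_\omega\neq0$ collects the terms whose entries outside the blocks form a given vector $\omega$. Levels $\mp1$ of the equation give
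\begin{equation}\label{both}
B(f_{-1},g_\omega)=0=B(f_1,g_\omega).
\end{equation}
Let $p$, $\rho$ and $-\sigma$ be the highest exponents of $g_\omega$, $\varphi$ and $\psi$ for a generic linear function. Then (\ref{both}) implies
\begin{equation}\label{top}
\la\rho,p\ra=1,\qquad p(\sigma)=-m_\sigma .
\end{equation}
Take the function close to $p\mapsto-p_{j'}$, for a pair $\{j,j'\}$. We obtain an exponent $p^\omega$ of $g_\omega$ with entries $0$ and $-D_a$ in places $j$ and $j'$. Either $p^\omega=-e_{j'}$ or $p^\omega$ is spacelike. By Lemma \ref{ball}, $\omega$ is integral.

Put $\mu_\sigma(p)=\frac12(m_\sigma+p(\sigma))$, so that $J(e_0-\sigma,p)=2\mu_\sigma/m_\sigma$ on level $0$. Use $y_\sigma=x^\sigma$ and the $\tau_a$ as variables on the blocks. Then $\mu_\sigma$ is the exponent of $y_\sigma$ in $\hat g_\omega=g_\omega\prod y_\sigma^{m_\sigma/2}$, and the second equation in (\ref{both}) becomes
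\begin{equation}\label{transl}
\sum_\sigma\frac{\beta_\sigma}{m_\sigma}\frac{\partial\hat g_\omega}{\partial y_\sigma}=0 .
\end{equation}
So in each class modulo $\Z$ the least exponent of $y_\sigma$ is $0$. Thus the $\mu_\sigma$ are non-negative integers. By part (A) of the last proof, $p_j-p_{j'}\in D_a+2\Z$ for each pair. It follows that $\C\subset\Z^r$.

A null vertex $c$ would have level $0$, and by (\ref{top}) it would satisfy $|c_j-c_{j'}|=D_a$ for some pair. If $D_a\geq2$, nullity forces $c=\pm\rho_a$, contrary to $\sum c_i=-1$. If $D_a=1$, integrality and nullity force $c=-e_j$ or $-e_{j'}$, which lie in $\W$. So there is no null vertex, and all points of $\C$ have type I, II or III.

\smallskip
\emph{Suppose no pair has $D_a=1$.} Fix a pair. Then $D_a=2$ and $p^\omega=e_l-2e_{j'}$. By Remark \ref{facts}(c), $d_l=1$ and $l$ is independent of $\omega$. If there were another block $\sigma$, then (\ref{top}) would give an exponent with $p_j-p_{j'}=2$ and $p(\sigma)=-m_\sigma$. So $m_\sigma=1$ and $\sigma$ is a singleton $\{i\}$ with $d_i=2$. But then $p^\omega_i$ is odd, which is false. Hence only the indices $0,l,j,j'$ occur, and $d=(1,1,2,2)$.

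\smallskip
\emph{Suppose the pair $\{1,2\}$ has $D_a=1$.} We claim that $\sum m_\sigma\leq3$, and that $n=7$ if equality holds. Since $-2\leq p(\sigma)\leq1$, we have $m_\sigma\leq2$ and $\mu_\sigma\in\{0,1\}$. A block with $m_\sigma=1$ always has $p(\sigma)=\pm1$, so there are at most three of these.

If some $m_\sigma=2$, then $g_\omega$ has an exponent with $p(\sigma)=-2$, and this exponent has $\mu=1$ on all the other blocks. As $\hat g_\omega$ is homogeneous in the $y$'s, it has the form $\sum_\sigma h_\sigma\prod_{\sigma'\neq\sigma}y_{\sigma'}$, with $h_\sigma$ independent of the $y$'s. After rescaling the $y$'s, (\ref{transl}) says that $h_\sigma+h_{\sigma'}=0$ whenever $\sigma\neq\sigma'$. So there are only two blocks.

In either case $\sum m_\sigma\leq3$. If equality holds, each $g_\omega$ has an exponent with $\sum|p(\sigma)|=3$. Then $\omega=0$, so every index other than $0$ lies in a block and $n=7$. This proves the claim.

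Now $\s=\p_0\oplus\p_1\oplus\p_2\cong\su(2)$ acts on the sum $\p'$ of the other summands. Every point of $\C$, and hence every vertex of $Q$, has a nonzero entry in place $0$, $1$ or $2$. Every index occurs in some vertex, so $\p'$ has no trivial $\s$-submodule. The rank of $\ad X_0$ on $\p'$ is $2(\sum m_\sigma-1)$.

If this rank is $0$, then $d=(1,1,1)$. If it is $2$, then $\p'=\R^3$. The kernels of $\p_0,\p_1,\p_2$ are then distinct $K$-invariant lines, so all six $d_i$ equal $1$. If the rank is $4$, then $\p'=\R^4$ and $\ad X_0$ is invertible on it. So $\p'$ splits as $4$, $2+2$ or $1+1+1+1$. In the last case $\p$ would be a compact Lie algebra of dimension $7$ without centre, and there is none.
\end{proof}

\section{\bf Maximal isotropy algebras}

\begin{prop}\label{maximal}
If $r\leq3$ and $\kf$ is a maximal ${\rm Ad}_K$-invariant subalgebra, then no superpotential has a null vertex.
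\end{prop}

By maximality there is an arrow from every index. So all type I vectors lie in $\W$, and all $d_i\geq3$ by Remark \ref{facts}(c). In particular no type II vector is spacelike. If $w_{ki}:=e_k-2e_i$ is a spacelike point of $\W$, then $d_i\leq5$ and $d_k\leq6$.

\begin{proof}[Proof for $r=2$]
Identify $(t-2,1-t)$ with $t$, so that $\W=\{0,1,2,3\}$. We may suppose that $c=-\ep<0$ is a null vertex. Then $0$ is timelike, so $d_1\geq5$.

We first show that $c$ is rational. If not, take a $\mathbb Q$-linear map $\chi:\R\to\R$ with $\chi(1)=0$ and $\chi(c)=1$. The other null point is conjugate to $c$ and has $\chi=-1$. Order $\C$ by $\chi$, breaking ties by $t$. An extreme point for this order with $\chi\neq0$ must be null. So $c$ is the highest point, $\chi\geq-1$ on $\C$, and only the other null point can have $\chi=-1$. The second highest point $b$ has $J(c,b)\neq0$, so $c+b\in2\W$ and $\chi(b)=-1$. Thus $\C$ consists of two null points, which is impossible as $|\W|=4$.

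If the other end of $P$ is $3$, then it is spacelike, and Remark \ref{facts}(c) gives $d=(6,4)$. The null points then satisfy $5t^2-14t-1=0$ and are irrational. So the other end is a null point $3+\ep'$. Summing the roots of the nullity equation gives $|\ep-\ep'|=|d_1-d_2|/n<1$. By symmetry let $\ep\geq\ep'>0$.

The points of $\C$ next to the ends are $\ep$ and $3-\ep'$. By Lemma \ref{run}, $\C$ agrees with $-\ep+2\ep\Z$ on $[-\ep,2+\ep)$, and with $3+\ep'+2\ep'\Z$ on $(1-\ep',3+\ep']$.

If $\ep=\ep'$, then $d_1=d_2$ and $(2\ep+3)^2=2d_1-1$. So $\ep$ is an integer, and $\ep\leq3-\ep$ gives $\ep=1$. The two descriptions of $\C$ then disagree. If $\ep>\ep'$, the overlap $(1-\ep',2+\ep)$ contains at most one point of $\C$. When $\ep+\ep'\leq1$ this is false, since its length exceeds $4\ep'$. When $\ep+\ep'>1$ the overlap contains all interior points of $\C$, so $\C=\{-\ep,\ep,6-\ep\}$. The sum of the ends lies in $(2,3)$ and $2\ep>3$, so the equation at that sum fails.
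\end{proof}

For the rest of this section $r=3$. The type I vectors are then interior points of $Q$. Indeed, if there is a triple, each is the midpoint of two non-parallel segments in $Q$. If not, any index can be reached from any other along arrows, so a face containing one type I vector contains all three.

\begin{lemma}\label{chord}
Let $c$ be a null vertex and $E$ an edge of $P$ at $c$ which is not orthogonal to $c$. Then the other end $a$ is null, $E\cap\C=\{a,c\}$ and $E\cap\W=\{\frac12(a+c)\}$.
\end{lemma}

\begin{proof}
The first step follows \cite[Theorem 3.11]{DW2}. Let $c=p_0,\dots,p_m=w$ be the points of $\C$ on $E$. Then $v=\frac12(c+p_1)\in\W$.

Suppose $m\geq2$. If $w$ is not null, it is spacelike and $J(p_{m-1},w)=0$. For otherwise $v$, $\frac12(p_{m-1}+w)$, $w$ would be three points of $\W$ on $E$, and Remark \ref{facts}(b) would give $p_{m-1}=v$, although $v$ precedes $p_1$. In either case the interior points $p_k$ are timelike, and $J(p_k,p_l)>0$ except possibly for $\{k,l\}=\{0\},\{m\},\{m-1,m\}$.

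Take $F_c>0$. As $A\leq0$ on $E$, the equations at $c+p_k$ show inductively that $F_{p_k}<0$ for $k\geq1$. The equation at $p_1+w$ then forces $J(p_1,w)=0$, so $m=2$ and $w$ is spacelike. The equation at $2p_1$ gives $2p_1=c+w$. Thus, if the lemma fails, $w=w_{ki}$ is spacelike and one of the following occurs. We denote the third index by $l$.

\emph{Case 1: $c=\frac13(4v-w)$ and $2J(v,w)+J(w,w)=0$.} Put $N=|w|^2-1\leq\frac23$. Then $\la v,w\ra=1-N/2\geq\frac23$, and nullity of $c$ gives $|v|^2=1-5N/16$. The first relation forces $v=w_{li}$ or $v=e_k-e_i-e_l$. For $v=w_{li}$ it reads $12\delta_i+\delta_k=3$, which has no solution with $d_k\geq3$. Otherwise it reads $8\delta_i+3\delta_k=3$, so $(d_i,d_k)=(4,3)$ or $(3,9)$. The second relation then gives $\delta_l=\frac5{16}$ or $\frac5{12}$, which is absurd.

\emph{Case 2: $m=1$ and $c=2v-w$.} Since $|c|<|w|$, we have $v_i=-1$. So $c=2e_l-3e_k$ or $c=w_{kl}$. The first is not null, as $d_k\leq6$. In the second case $4\delta_l<1$, and $w_{il}\in\W$ because $w_{kl}\notin\W$. By Proposition \ref{known}(b) the line on which the $l$-th entry is $-2$ contains an edge of $P$ at $c$. This edge is not orthogonal to $c$, and $w_{il}$ is its only point in $\W$. So $2w_{il}-c=2e_i-e_k-2e_l$ lies in $\C\setminus Q$. But it is not null.
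\end{proof}

At most one of the two edges at a null vertex $c$ is orthogonal to $c$. So there is an edge as in Lemma \ref{chord}, with ends $c=v+\xi$ and $a=v-\xi$. Here $v\in\W$ has type II or III, $F_aF_c<0$, $\la v,\xi\ra=0$ and $|\xi|^2=1-|v|^2$. Define the \emph{height} $\eta(p)=\la v,v-p\ra$. It vanishes on the edge and is positive at $-e_i$ if $v_i<0$. Hence it is positive on the rest of $P$.

\begin{lemma}\label{strings}
After possibly interchanging $a$ and $c$, one of the following holds.
\begin{enumerate}
\item[($\alpha$)] There are spacelike $y,y'\in\W$ with $y-y'=2k\xi$ for an integer $k\geq1$.
\item[($\beta$)] There are $y,w\in\W$, with $y$ spacelike, such that $v+y-2w=\ell\xi$ for an odd integer $\ell\geq1$. In particular $\eta(y)=2\eta(w)$.
\item[($\gamma$)] For each point $w$ of least height in $\W\setminus\{v\}$, the set $\W\cap(w+\Z\xi)$ contains both a type I vector and a vector of another type.
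\end{enumerate}
In $(\alpha)$ and $(\beta)$ we also have $J(c,y)=0$, and $\eta(y)\leq2\eta(w')$ for all $w'\in\W\setminus\{v\}$.
\end{lemma}

\begin{proof}
Let $\eta_0$ be the least positive height in $\C$. Every point of $\W\setminus\{v\}$ has height at least $\eta_0/2$. For $\eta(p)=\eta_0$, the equation at $c+p$ is
\begin{equation}\label{transport}
2J(c,p)F_cF_p+2J(a,p+2\xi)F_aF_{p+2\xi}=A_{(c+p)/2}.
\end{equation}
Divide the points of $\C$ of height $\eta_0$ into maximal strings $y,\,y-2\xi,\dots,y'=y-2k\xi$.

Suppose a point of some string is orthogonal to $c$ or $a$, say to $c$. By Proposition \ref{known}(c) it is the first point $y$. It is spacelike, so it lies in $\W$ by Lemma \ref{ball}. By (\ref{transport}) for $p=y'-2\xi$, either $J(a,y')=0$ or $w=\frac12(a+y')\in\W$. These give $(\alpha)$ and $(\beta)$. In the first case $k\neq0$, since $\la v,y\ra=1$ would make $\eta(y)$ negative.

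Otherwise each coefficient in a string occurs in two of the equations (\ref{transport}), with factors of opposite signs. So a positive combination of the $k+2$ equations involving the string has left side zero. The right side of the first is nonzero, so the right sides take both signs. This gives $(\gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maximal} for $r=3$]
(A) Let $v=w_{12}$. Then $\delta_1+4\delta_2<1$ and $\eta(p)=\delta_1(1-p_1)+2\delta_2(2+p_2)$.

In $(\alpha)$ or $(\beta)$, the bound $\eta(y)\leq2\eta(-e_2)$ leaves only $w_{23}$, $w_{32}$, $w_{13}$ as candidates for $y$ and $y'$. For $w_{23}$ we would need $2d_1\leq d_2\leq6$, and then $v$ would be null. If $w_{32}$ is spacelike, then $d_2\leq5$ and it is strictly lower than all other points of $\W\setminus\{v\}$, so it cannot serve either. Hence $(\beta)$ holds, with $y=w_{13}$ and $\eta(w)=2\delta_2$.

As $\xi\neq0$, we have $w\neq(1,-1,-1)$. So $w=w_{32}$, $\delta_1=2\delta_2$ and $\ell\xi=(2,2,-4)$. Now $d_1\geq4$, and $d_3\geq4$ because $3\to1$. The relations $J(c,y)=0$ and $|\xi|^2=1-|v|^2$ read
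\[
\ell(1-\delta_1)=2\delta_1+8\delta_3,\qquad\ell^2(1-3\delta_1)=6\delta_1+16\delta_3 .
\]
The first gives $\ell=1$ or $3$. Eliminating $\delta_3$ gives $\delta_1=-\frac13$ or $\frac3{23}$, which is absurd.

In $(\gamma)$, the two vectors must be $-e_2$ and $w_{13}$. So again $\delta_1=2\delta_2$ and $d_1,d_3\geq4$, and we may assume $(1,1,-2)=k\xi$ for an integer $k\geq1$. Then $k^2(1-3\delta_1)=\frac32\delta_1+4\delta_3$, so $k\leq2$. For $k=2$ this reads $27\delta_1+8\delta_3=8$, which has no solution with $d_1,d_3\geq4$. For $k=1$ we get $c=(2,-1,-2)$. By Proposition \ref{known}(b), $c$ and $w_{13}$ lie on an edge of $P$, and $J(c,w_{13})=\frac52\delta_1>0$. By Lemma \ref{chord}, $2w_{13}-c=(0,1,-2)$ is null. But it is shorter than $c$.

(B) Let $v=(1,-1,-1)$, and assume by symmetry that $d_2\geq d_3$. Then
\[
\eta(p)=\delta_1(1-p_1)+\delta_2(1+p_2)+\delta_3(1+p_3).
\]
Since $\eta(w_{13})\leq0$, we have $w_{13}\notin\W$, and so $w_{23}\in\W$. Also $\eta(w_{21})>2\eta(-e_3)$ and $\eta(w_{31})>2\eta(-e_2)$, so neither $w_{21}$ nor $w_{31}$ can be $y$ or $y'$.

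Suppose $d_2>d_3$. Then $w_{23}$ is lower than all type I vectors, which excludes $(\gamma)$. By Remark \ref{facts}(c), $d_3\geq4$ and $d_2\geq6$, so $w_{12}$ and $w_{32}$ are not spacelike. Hence $(\beta)$ holds with $y=w_{23}$ and $(d_2,d_3)=(6,4)$. The only possible lower point is $w=w_{12}$, and $\eta(y)=2\eta(w)$ gives $d_1=12$. Now $\ell\xi=(-1,4,-3)$, and $J(c,y)=0$ gives $\ell=13/4$, which is absurd.

Suppose $d_2=d_3$. Then $w_{12}\notin\W$, and the lowest points of $\W\setminus\{v\}$ are $w_{23},-e_3,-e_2,w_{32}$. This excludes $(\beta)$. By symmetry we may take $\xi=(0,t,-t)$ with $t>0$. In $(\alpha)$ we have $t=3/(2k)$, and $J(c,w_{23})=0$ gives $d_2=1+9/(2k)\notin\Z$.

In $(\gamma)$, taking $w=w_{23}$ shows that $t\leq1$ or $t=2$. The equation at $2w_{23}$ requires one of the points $(-1,3\mp t,-3\pm t)$ to lie in $\C$. If $t\leq1$, both are longer than $c$ and neither has type II or III, contrary to Lemma \ref{ball}. If $t=2$, then $c=(1,1,-3)$. By Proposition \ref{known}(b) it lies on an edge of $P$ containing $w_{23}$ and the timelike point $(-1,1,-1)$. This contradicts Lemma \ref{chord}.
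\end{proof}

\section{\bf Superpotentials without null vertices}

In this section we assume that there is a superpotential with no null vertex, and that there is no thin triple. So $P=Q$, vertices of type II or III are spacelike, and Proposition \ref{known}(d) applies to every edge with no interior point in $\W$. If $d_l=1$, then $w_l\geq0$ for all $w\in\W$.

\begin{lemma}\label{typeI}
If $Q$ has a type I vertex, then $d$ is $(1,2)$, $(1,2,4)$, $(2,4)$, $(3,3)$, $(3,4)$ or $(3,5)$.
\end{lemma}

\begin{proof}
Let $-e_1$ be a vertex, so $d_1\geq2$. An adjacent vertex is either of the form $e_1-2e_i$ or is orthogonal to $-e_1$. In the latter case it is $e_k-2e_1$, where $d_1=2$, $d_k=1$ and $k$ is unique. So the cone of $Q$ at $-e_1$ is generated by vectors $e_1-e_i$ and perhaps $e_k-e_1$. Only the entries in places $1$ and $k$ can be positive on $Q$, so there is no triple. Two vertices $e_1-2e_i$ would then violate Proposition \ref{known}(d). Hence $r\leq3$.

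If $r=3$, the vertices $e_k-2e_1$ and $e_1-2e_i$ are not orthogonal, so $Q$ is not a triangle. The only possible further vertex is $e_k-2e_i$, and its orthogonality to $e_1-2e_i$ gives $d_i=4$. This is the case $(1,2,4)$. If $r=2$, then $d=(1,2)$ up to order, or $\W=\{-e_1,-e_2,e_1-2e_2\}$ with $\delta_1+4\delta_2>1$. We consider the last possibility.

If $d_1=2$, then by Remark \ref{facts}(e) $\p_2$ is a nontrivial $\su(2)$-module whose weights all have the same absolute value. So $4$ divides $d_2$, and $d=(2,4)$.

Let $d_1\geq3$, so $3\leq d_2\leq5$. Let $\h'$ be the ideal generated by $\p_1$ in the subalgebra $\kf\oplus\p_1$. No nonzero ideal of $\h'$ lies in $\kf$, so each nonzero $K$-invariant ideal projects onto $\p_1$. As $A_{-e_1}\neq0$, it follows that $\h'$ is semisimple. Let $\s$ be the complement in $\h'$ of the kernel of its action on $\p_2$. Since $K$ normalises $\s$ and is irreducible on $\p_2$, either $\s=\su(2)$ acts irreducibly and $d_1=3$, or $(\s,d_2)$ is $(\so(5),5)$ or $(\so(4),4)$.

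If $\s=\so(5)$, then $d_1\leq4$ and $\s\cap\kf=\so(4)$. If $\s=\so(4)$ and $d_1=3$, then $\s\cap\kf=\so(3)$. In both cases $\s\cap\kf$ fixes a unique line in $\p_2$, contrary to irreducibility.

Finally let $\s=\so(4)$ and $d_1\geq4$. Then $\s\oplus\p_2=\so(5)$ is transitive on $G/K$. Using its Killing form as background metric, we obtain
\[
A_{-e_1}\geq d_1/6,\qquad A_{-e_2}=2,\qquad A_{e_1-2e_2}=-d_1/12 .
\]
No point of $Q$ is orthogonal to $-e_1$, so $\C$ consists of the two ends of $Q$. Their coefficients satisfy $F^2\geq d_1^2/(6d_1-6)\geq\frac89$, $F'^2=d_1^2/12\geq\frac43$ and $(1+\delta_1)FF'=1$. These relations are incompatible.
\end{proof}

\begin{lemma}\label{triple}
If there is a triple, then $d=(2,2,2)$ or $(1,2,2,2)$.
\end{lemma}

\begin{proof}
(A) Some type II vector of a given triple is a vertex. Otherwise all six arrows within the triple are present. Proposition \ref{known}(d) then makes all three dimensions $4$, contrary to Remark \ref{facts}(c). So $\delta_i+\delta_j+\delta_k>1$ for every triple, and one of its indices, say $i$, has $d_i=2$.

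Let $\mathcal G_i$ be the graph formed by the edges $jk$ for which $\{i,j,k\}$ is a triple. The function $p_i+2\sum_{d_l=1}p_l$ attains its minimum $-1$ on a face $\Phi$ of $Q$. The points of $\W$ in $\Phi$ are $-e_i$ and the $-e_i+\rho$, where $\rho=\pm(e_j-e_k)$ and $jk$ is an edge of $\mathcal G_i$. On this face $J(-e_i+b,-e_i+b')=\frac12-\la b,b'\ra$.

Suppose $\mathcal G_i$ has more than one edge. Then $\dim\Phi\geq2$, and adjacent vertices satisfy $\la\rho,\rho'\ra=\frac12$. If $jk$ and $jl$ are edges of $\mathcal G_i$, then $e_j-e_k$ and $e_j-e_l$ are adjacent, so $d_j=2$. By Remark \ref{facts}(c), $j$ then has degree $2$. The vertex given by $e_j-e_k$ has at most $\deg j+\deg k-2$ neighbours in $\Phi$. It follows that all degrees are $2$ and $\dim\Phi=2$. So $\mathcal G_i$ is a triangle $jkl$, with $d_j=d_k=d_l=2$. The same reasoning applies to $\mathcal G_j,\mathcal G_k,\mathcal G_l$, so any three of the four indices form a triple.

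(B) We exclude this configuration. If $\p_i$ generated $\su(2)$, then $\p_j\oplus\p_k\oplus\p_l$ would be a $6$-dimensional module without trivial summands, so it would be $\R^3\oplus\R^3$. By Remark \ref{facts}(e) its zero weight space would be a summand, say $\p_j$, and then $[ikl]=0$. So all four summands are abelian, and their sum is a compact Lie algebra of dimension $8$ without centre, namely $\su(3)$. Taking traces of its Killing form over the summands shows that the four structure constants are equal. We scale them to $1$. Then $A_{-e_i}=3$, and the coefficients of $f$ at the vertices of $\Phi$ are $\pm1$.

The six vectors $\rho$ are the roots $\omega_a-\omega_b$ of a system of type $A_2$, where $\omega_1+\omega_2+\omega_3=0$ and $|\omega_a|^2=\frac13$. We claim that $b$ lies in the weight lattice whenever $-e_i+b\in\C\cap\Phi$. Take an edge $\rho\rho'$ of the hexagon. Its ends are orthogonal, so it has no interior point in $\C$. Among the non-lattice points nearest to its line, take a maximal string $b,\,b+(\rho'-\rho),\dots,b+h(\rho'-\rho)$. The equations at the two ends give $\la\rho,b\ra=\frac12$ and $\la\rho',b\ra=\frac12(1-h)$. So $b$ is a lattice point after all, and the claim follows.

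The only possible $b$ are therefore $0$, $\omega_a$, $-\omega_a$ and $\omega_a-\omega_b$. Call their coefficients $F$, $\alpha_a$, $\beta_a$ and $F_{ab}=\pm1$. The equations corresponding to $2\omega_1$, $-2\omega_1$, $0$ and $\omega_1-\omega_2$ are
\begin{gather*}
\alpha_1^2=-6(F_{12}\beta_3+F_{13}\beta_2),\qquad\beta_1^2=-6(F_{21}\alpha_3+F_{31}\alpha_2),\\
\tfrac12F^2+\tfrac53\sum\alpha_a\beta_a+3\sum_{a<b}F_{ab}F_{ba}=3,\qquad
FF_{12}+\tfrac23\alpha_1\beta_2+2F_{13}F_{32}=0 .
\end{gather*}
Extend the $3$-adic valuation to the field generated by the coefficients. The first two equations and their permutations show that all $\alpha_a,\beta_a$ have valuation at least $1$. By the third, $F$ has positive valuation. The fourth then says that $\pm2$ has positive valuation, a contradiction.

(C) So $\mathcal G_i$ is a single edge $jk$, and $\Phi$ is a segment $vw$ with midpoint $-e_i$. Put $N=|v|^2-1=\delta_j+\delta_k-\frac12\leq\frac12$. Then $J(v,w)=N+1$ and $F_v^2=F_w^2=[ijk]/(2N)$. We claim that
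\begin{equation}\label{mid}
A_{-e_i}\geq2J(v,w)|F_vF_w|=(1+1/N)[ijk].
\end{equation}
Let $v=p_0,\dots,p_m=w$ be the points of $\C\cap\Phi$. The claim is clear if $m=1$. Otherwise $J(v,p_1)=0=J(p_{m-1},w)$. By Lemma \ref{run} and symmetry the points are equally spaced, and $m\geq3$ since $J(v,-e_i)\neq0$. Normalise as in Lemma \ref{run}. The equation at $2p_{m-1}$ gives $F_w>0$. So all terms in the equation at $v+w$ have the same sign, which proves (\ref{mid}).

In the notation of Remark \ref{facts}(e), $A_{-e_i}=2|Z|^2+[ijk]$. So $Z\neq0$. Scale the background metric so that $|Z|=1$. Then (\ref{mid}) says $[ijk]\leq2N\leq1$.

We may assume $d_j\leq3$. Then there is no arrow $j\to i$, so $[\p_i,\p_j]\subset\p_k$. The $\su(2)$-module $\p_j\oplus\p_k$ has no trivial summand, so $-(\ad X)^2-(\ad Y)^2\geq\frac12$ on it. Taking the trace over $\p_j$ gives $[ijk]\geq d_j/2\geq1$. Hence $N=\frac12$ and $d_j=d_k=2$. Applying the above to $j$ and $k$, we see that no other triple meets this one.

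(D) Label the triple $\{1,2,3\}$. A vertex adjacent to $e_1-e_2-e_3$ is a permutation of it or is orthogonal to it. In the second case it is $e_l-2e_2$ or $e_{l'}-2e_3$, with $d_l=d_{l'}=1$. If both occur and $l\neq l'$, they span the edge of $Q$ on which $p_2+p_3=-2$ and $p_l+p_{l'}=1$, and they are not orthogonal. So at most one further index occurs in the cone at this vertex, and it has dimension $1$.
\end{proof}

\begin{lemma}\label{neither}
There is a triple or a type I vertex.
\end{lemma}

\begin{proof}
Suppose not, and let $I=\{i:-e_i\in\W\}$. Each $i\in I$ has an arrow to an index in $I$, since otherwise $-e_i$ alone would minimise $p_i+2\sum_{l\notin I}p_l$. By Proposition \ref{known}(d), no two arrows have the same target in $I$. So the arrows within $I$ define a permutation of $I$. Let $1\to2$ be one of them. A vertex adjacent to $e_2-2e_1$ is $e_1-2e_2$ or is orthogonal to it, and in the second case it is $e_l-2e_1$ with $l\notin I$. Hence $I=\{1,2\}$, and $Q$ has an edge containing four points of $\W$.

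Use the coordinate $t\in[0,3]$ of \S5 on this edge. Both ends are spacelike, so $(d_1,d_2)=(3,3)$ or $(4,4)$ by Remark \ref{facts}(c). The least point of $\C$ on the edge which is not an even integer must be orthogonal to $0$. So it is $t_1=\frac23$ or $\frac13$ respectively. By Lemma \ref{run} and symmetry, $\C$ agrees with $t_1\Z$ on $[0,2)$ and with $3-t_1\Z$ on $(1,3]$. This rules out $(3,3)$.

For $(4,4)$ the points are $k/3$, $0\leq k\leq9$. Write $F_k$ for their coefficients. The value $J(k/3,l/3)$ is a fixed positive multiple of $9(k+l-1)-2kl$. The normalisation in Lemma \ref{run} does not change the sign of the equation at $2$, so we take $F_0=1$ and $F_1=-18$. The equations at $\frac23,1,\frac43,\frac53$ give
\[
F_2=-126,\quad F_3=-1764,\quad F_4=-30282,\quad F_5=-572124 .
\]
The same recursion holds from the other end, so $F_{9-k}=\alpha\beta^kF_k$ for $k\leq5$ and some $\alpha,\beta$. Taking $k=3,4,5$ gives $F_6=F_3(F_5/F_4)^3<-1.18\cdot10^7$. On the other hand
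\[
70F_1F_5+58F_2F_4+27F_3^2=1026192888<-90F_6 .
\]
So the left side of the equation at $2$ is negative, whereas $A_{-e_1}>0$.
\end{proof}

\section{\bf Completing the classification}

\begin{proof}[Proof of Theorem \ref{null}]
By Proposition \ref{thin} there is no thin triple. So (H1) holds if $r\geq4$. If $r\leq3$, then (H2) holds by Proposition \ref{maximal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonnull}]
The list of dimension vectors follows from Proposition \ref{thin} and Lemmas \ref{typeI}--\ref{neither}.

We next identify the spaces. For $d=(1,2)$ the algebra $\su(2)$ of Remark \ref{facts}(e) is transitive. For $d=(1,m,m)$, the derivation $\ad X_0$ interchanges $\p_1$ and $\p_2$ and has nonzero scalar square on their sum. Hence brackets of elements of $\p_1\oplus\p_2$ lie in $\kf\oplus\p_0$. So $(\g,\kf\oplus\p_1)$ is a symmetric pair of rank one with a single positive restricted root. It belongs to $S^{m+1}$, and $G/K$ is locally the unit tangent bundle.

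In each remaining case the proofs provide a $K$-invariant subalgebra $\s\cong\su(2)$ which acts irreducibly on the complement of $\kf+\s$. This complement has dimension $3$, $4$ or $5$. (For $(1,1,2,2)$, $(1,2,4)$ and $(1,2,2,2)$, take the algebra generated by a $2$-dimensional summand from which there is an arrow.) Up to an ineffective ideal, $(\g,\kf+\s)$ is then the pair of $S^3$, of $S^4$ or $\mathbb{CP}^2$, or of $SU(3)/SO(3)$. The corresponding ideal $\so(4)$, $\mathfrak{sp}(2)$ or $\su(3)$ of $\g$ contains $\s$, so it is transitive on $G/K$. This gives the last column of the table.

It remains to give examples. The vectors $(1,2)$, $(2,4)$, $(2,2,2)$, $(3,4)$, $(1,2,4)$, $(1,2,2,2)$ and $(3,5)$ are realised in \cite{DW1}; see also \cite[Theorem 1.10]{DW3}. For $O(m+2)/(O(1)\times O(1)\times O(m))$ we may take for $f$ a multiple of $(x_0^2+x_1^2+x_2^2)/(x_0x_1x_2)$, which gives the Stenzel system \cite{CGLP1}. The vector $(1,1,2,2)$ occurs in \cite{BGGG} and \cite{CGLP2}. The six-function superpotential of \cite{CGLP2} belongs to $O(4)/O(1)^4$. Enlarging this isotropy group by the permutations of three coordinates gives $(3,3)$.

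For the last two vectors let $G={\rm Aut}(\su(3))$. Write $\su(3)=\mathfrak u(1)\oplus\mathfrak{sp}(1)\oplus\mathbb H$, with $\mathfrak u(1)$ acting on $\mathbb H$ from the right and $\mathfrak{sp}(1)$ from the left. Let $K$ be generated by $U(1)$, left multiplication by $i$, and conjugation by $j$. The summands $\p_0,\dots,\p_4$ are $\R i,\R j,\R k,\mathbb C,\mathbb Cj$, and they are pairwise inequivalent. With the normalisation $[012]=1$ we have $[033]=[044]=[134]=[234]=\frac12$ and $A_{-e_3}=A_{-e_4}=3$. Substitution shows that $B(f,f)={\sf S}$ for
\[
f=\frac{x_0^2+x_1^2+x_2^2}{2x_0x_1x_2}-\frac1{x_0}-\frac{x_0}4\Big(\frac1{x_3^2}+\frac1{x_4^2}\Big)-\frac{x_1+x_2}{2x_3x_4}
-\frac12\Big(\frac1{x_1}+\frac1{x_2}\Big)\Big(\frac{x_3}{x_4}+\frac{x_4}{x_3}\Big).
\]
This is the five-function ansatz for which Kanno and Yasui \cite{KY} derived a first order ${\rm Spin}(7)$ system. Adjoining left multiplication by $j$ to $K$, and setting $x_3=x_4$, gives $(1,1,1,4)$.
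\end{proof}

\noindent{\bf Concluding remarks.}

1. If $n\geq9$ and there is no flat factor, a superpotential of scalar curvature type can exist only for isotropy irreducible spaces, for the Stiefel family, and in the four cases of Theorem \ref{null}. The example with $d=(3,5)$ shows that $9$ cannot be lowered.

2. We have kept the assumptions which define the problem of \cite{DW1}: the isotropy representation is multiplicity free, the Einstein constant is zero, and the superpotential is a finite sum of exponentials. We make no claim when any of these is dropped.

\end{document}
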